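# A short proof that the Laplace–Beltrami eigenspaces of a higher-rank graph refine its wavelet decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farsi, Gillaspy, Julien, Kang and Packer proved that the eigenspaces of the Pearson–Bellissard Laplacians on the path space of a finite, strongly connected $k$-graph refine its wavelet decomposition. We give a short, self-contained proof. It includes the results on which their theorem rests: $\zeta$-regularity, the identification of the Dixmier measure, and the diagonalization of the Laplacians. The proof also shows that the refinement theorem does not need their irreducibility hypothesis.

## 1. Previous results and what is new

Pearson and Bellissard [4] associated a spectral triple to an ultrametric Cantor set. When the triple is $\zeta$-regular, it gives a measure $\mu$ and a family of Laplace–Beltrami operators. Julien and Savinien [5] diagonalized these operators, and computed $\mu$ for primitive stationary Bratteli diagrams.

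Let $\Lambda$ be a finite, strongly connected $k$-graph with adjacency matrices $A_1,\dots,A_k$. The main theorem of Farsi, Gillaspy, Julien, Kang and Packer [1, Theorem 4.2] assumes that $A=A_1\cdots A_k$ is irreducible. It states that the eigenspaces of these operators refine the wavelet decomposition of [3]. Its proof has three parts.

1. The abscissa of convergence and the existence of $\mu$ are obtained from the Jordan form of $A$, its period, and asymptotics of its powers. Then $\mu$ is identified with the Perron–Frobenius measure $M$ of [6]. These are results 3.7–3.10 of [1], and they are most of the work.
2. The eigenspaces are quoted from [5, Theorem 4.3].
3. The eigenfunctions are expanded in a chosen wavelet basis, and dimensions are counted.

The later published version [2] describes its abscissa and residue theorems as its major technical results. Heo, Kang and Lim [8] use the identification $\mu=M$, again for irreducible $A$. I know of no simpler proof in the literature.

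**What is new.**

- Part 1 is replaced by one matrix geometric series and the fact that a bounded rational function has one-sided limits. No Jordan form, period, error estimate or case distinction is needed.
- Parts 2 and 3 are proved directly, with no choice of bases and no dimension counts. The only spectral input to the whole proof is Perron's theorem for positive matrices.
- The refinement theorem is proved without irreducibility of $A$.
- An example shows that irreducibility cannot be dropped from the statement $\mu=M$. It also cannot be dropped from the corresponding statement about Hausdorff measure, although [1, Theorem 3.14] omits it.

**Credit for the tools.** The rational-function argument and the sum of squares used below are standard for finite Markov chains. Meromorphic continuation of related zeta functions appears in [9]. The eigenvector equation for $\mu$ appears in [1, Corollary 3.10], after the existence of $\mu$ has been proved. Step 3 follows the hierarchical view of ultrametric Laplacians [10, 11, 12], and the eigenvalues it produces are those of [5].

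## 2. Setting and statement

### Paths and weights

Fix $\delta\in(0,1)$ and a finite, strongly connected $k$-graph $\Lambda$ [7]. The entry $A_i(v,v')$ counts the edges of colour $i$ with range $v$ and source $v'$. The matrices $A_i$ commute. As in [1], we assume:

$$\text{every vertex is the range of at least two edges of each colour.}\tag{$*$}$$

We recall the Perron–Frobenius data of [6]. By strong connectivity, some sum of products of the $A_i$ has all entries positive. Its right and left Perron vectors $x,y>0$ are unique up to scalars, and it commutes with each $A_i$. Hence $A_ix=\rho_ix$ and $yA_i=\rho_iy$, where $\rho_i$ is the spectral radius of $A_i$. By $(*)$, $\rho_i\ge2$. Normalize $\sum_vx_v=1$, and put $A=A_1\cdots A_k$ and $\rho=\rho_1\cdots\rho_k$.

A *path* is a vertex, or a string of edges $\gamma=e_1\cdots e_m$ with $s(e_j)=r(e_{j+1})$ and colours $1,\dots,k,1,\dots,k,\dots$ in that order. Its length is $|\gamma|=m$, its range is $r(e_1)$, and its source is $s(e_m)$. Its *children* are its one-edge extensions. Let $T$ be the set of paths, and write $\eta\le\gamma$ if $\gamma$ begins with $\eta$.

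Let $X$ be the compact space of infinite strings of this kind. The factorization property identifies $X$ with $\Lambda^\infty$. The cylinder $[\gamma]\subseteq X$ consists of the strings beginning with $\gamma$, and $\chi_\gamma$ is its indicator function.

Call a path *square* if its length is a multiple of $k$. There are $A^n(v,v')$ paths of length $nk$ with range $v$ and source $v'$. Every path factors uniquely as

$$\lambda\gamma,\qquad \lambda\text{ square},\quad |\gamma|<k.\tag{1}$$

Let $R_m$ be the product of the first $m$ terms of the periodic sequence $\rho_1,\dots,\rho_k,\rho_1,\dots$. The probability measure $M$ and the weight $w$ are given by

$$M[\gamma]=R_{|\gamma|}^{-1}\,x_{s(\gamma)},\qquad w(\gamma)=R_{|\gamma|}^{-1/\delta}\,x_{s(\gamma)}.$$

Thus, if $|\lambda|=nk$ and $s(\lambda)=r(\gamma)$,

$$M[\lambda\gamma]=\rho^{-n}M[\gamma],\qquad w(\lambda\gamma)=\rho^{-n/\delta}w(\gamma).\tag{2}$$

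The weight $w(\gamma)=R_{|\gamma|}^{1-1/\delta}M[\gamma]$ decreases strictly under extension, so it defines an ultrametric on $X$. The distance between distinct points is the weight of their longest common initial path, or $1$ if their ranges differ. Put

$$B_\gamma=[\gamma]^2\setminus\bigsqcup_{\gamma'\text{ child of }\gamma}[\gamma']^2 .$$

By $(*)$ this set is nonempty, so $\operatorname{diam}[\gamma]=w(\gamma)$.

This last equality is the form in which [1] states the hypothesis, and it implies $(*)$ in turn. Indeed, a path with only one child would have the same cylinder as that child. Also, every vertex is the source of paths of all lengths, because $yA_i>0$.

### The spectral triple and its Laplacians

A *choice function* is an element $\tau=(\tau^+_\gamma,\tau^-_\gamma)_{\gamma}$ of $\prod_{\gamma\in T}B_\gamma$. On $\ell^2(T)\otimes\mathbb C^2$ define

$$D=\bigoplus_{\gamma}\frac1{w(\gamma)}\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad 
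\pi_\tau(f)=\bigoplus_\gamma\begin{pmatrix}f(\tau_\gamma^+)&0\\0&f(\tau_\gamma^-)\end{pmatrix}.$$

For real $z$, let $\zeta(z)=\frac12\operatorname{Tr}|D|^{-z}=\sum_\gamma w(\gamma)^z$.

The next definitions use the measure $\mu$ supplied by parts (a) and (b) of the theorem. Let $\nu$ be the product over $\gamma\in T$ of the normalized restrictions of $\mu\times\mu$ to $B_\gamma$. For locally constant $f,g$, set

$$Q_z(f,g)=\frac12\int\operatorname{Tr}\big(|D|^{-z}[D,\pi_\tau(f)]^*[D,\pi_\tau(g)]\big)\,d\nu(\tau).$$

The Laplace–Beltrami operator $\Delta_z$ is minus the self-adjoint operator associated with the closure of $Q_z$ in $L^2(\mu)$. Put

$$E_\gamma=\operatorname{span}\Big\{\frac{\chi_{\gamma'}}{\mu[\gamma']}-\frac{\chi_{\gamma''}}{\mu[\gamma'']}:\ \gamma',\gamma''\text{ children of }\gamma\Big\}.$$

Define $E_0$ in the same way, with vertices in place of children. Let $E_{-1}$ be the constants.

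### Wavelets

Let $F_m=\operatorname{span}\{\chi_\gamma:|\gamma|=m\}$. For $|\lambda|=nk$, let $S_\lambda f$ be the function that vanishes off $[\lambda]$ and satisfies $(S_\lambda f)(\lambda\xi)=\rho^{n/2}f(\xi)$. The wavelet subspaces of $L^2(M)$ from [3] are

$$\mathscr V_0=F_0,\qquad \mathcal W_0=F_k\ominus F_0,\qquad \mathcal W_n=\operatorname{span}\{S_\lambda f:\ f\in\mathcal W_0,\ |\lambda|=nk\}.$$

**Theorem.** *Let $\Lambda$ be a finite, strongly connected $k$-graph satisfying $(*)$, and let $0<\delta<1$.*

**(a)** *$\zeta(z)<\infty$ if and only if $z>\delta$. There are a constant $C>0$ and a probability measure $\mu$ such that, for all $\tau$ and all $f\in C(X)$,*

$$\lim_{z\downarrow\delta}\,(z-\delta)\operatorname{Tr}\big(|D|^{-z}\pi_\tau(f)\big)=C\int f\,d\mu .$$

*Thus the triple is $\zeta$-regular, and $\mu$ is its Dixmier measure:*

$$\int f\,d\mu=\lim_{z\downarrow\delta}\frac{\operatorname{Tr}(|D|^{-z}\pi_\tau(f))}{\operatorname{Tr}|D|^{-z}}.$$

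**(b)** *On each vertex cylinder $[v]$, the measure $\mu$ is a positive multiple of $M$. If $A$ is irreducible, then $\mu=M$.*

**(c)** *There are decompositions, orthogonal for both $\mu$ and $M$,*

$$L^2(X)=\mathscr V_0\oplus\bigoplus_{n\ge0}\mathcal W_n,\qquad 
\mathcal W_n=F_{(n+1)k}\ominus F_{nk}=\bigoplus_{nk\le|\gamma|<(n+1)k}E_\gamma .$$

*Also, $\mathscr V_0=E_{-1}\oplus E_0$ in $L^2(\mu)$.*

**(d)** *For every real $z$, the form $Q_z$ is closable, and $\Delta_z$ acts as a scalar on $E_{-1}$, on $E_0$, and on each $E_\gamma$.*

This contains Theorems 3.8, 3.9 and 4.2 and Corollary 3.10 of [1].

## 3. Proof

**Lemma.** *Suppose that $u>0$ and $Au=\rho u$. Let $M_u$ be the measure equal to $(u_v/x_v)M$ on each $[v]$. Then*

$$M_u[\lambda]=\rho^{-n}u_{s(\lambda)}\qquad\text{whenever }|\lambda|=nk.$$

*If $A$ is irreducible, then $M_u$ is a multiple of $M$.*

*Proof.* Put $h_v=u_v/x_v$. Expand the square below, and use $Ax=\rho x$, $Au=\rho u$ and $yA=\rho y$ on the three resulting terms:

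$$\sum_{v,v'}y_vA(v,v')x_{v'}(h_v-h_{v'})^2=(1-2+1)\,\rho\sum_vy_vx_vh_v^2=0.$$

So $h_v=h_{v'}$ whenever $A(v,v')>0$. Hence $h_{r(\lambda)}=h_{s(\lambda)}$ for every square $\lambda$, which gives the formula. If $A$ is irreducible, then $h$ is constant. ∎

### Step 1. The measure: (a) and (b)

Put $P=A/\rho$ and $t=\rho^{1-z/\delta}$. Define vectors $Z(z)$ and $b(z)$ by

$$Z_v(z)=\sum_{r(\gamma)=v}w(\gamma)^z,\qquad b_v(z)=\sum_{r(\gamma)=v,\ |\gamma|<k}w(\gamma)^z.$$

The second sum is finite, so $b(z)$ is continuous in $z$. By (1) and (2),

$$Z(z)=\sum_{n\ge0}t^nP^n\,b(z).\tag{3}$$

We have $P\ge0$ and $Px=x$, and $b(z)$ lies between two positive multiples of $x$. So $\zeta(z)=\sum_vZ_v(z)$ is finite exactly when $t<1$, that is, when $z>\delta$.

For $0<t<1$, the matrix

$$G(t)=(1-t)\sum_{n\ge0}t^nP^n=(1-t)(I-tP)^{-1}$$

is nonnegative and fixes $x$. Its $(v,v')$ entry therefore lies in $[0,x_v/x_{v'}]$. By Cramer's rule the entries are rational functions of $t$. Being bounded, they have no pole at $t=1$, so $G(t)$ has a limit $G$ as $t\uparrow1$. Therefore

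$$u:=\lim_{z\downarrow\delta}(1-t)Z(z)=G\,b(\delta)$$

exists. It is strictly positive, because $G\ge0$, $Gx=x$, and $b(\delta)$ dominates a positive multiple of $x$. By (3), $Z=b+tPZ$. Multiplying by $1-t$ and taking the limit gives $u=Pu$, so the Lemma applies to $u$.

For $z>\delta$, consider the positive functional on $C(X)$ given by

$$L_z(f)=\frac{1-t}2\operatorname{Tr}\big(|D|^{-z}\pi_\tau(f)\big)=(1-t)\sum_\gamma w(\gamma)^z\,\frac{f(\tau^+_\gamma)+f(\tau_\gamma^-)}2 .$$

Take $f=\chi_\lambda$ with $|\lambda|=nk$. Apart from the finitely many terms with $|\gamma|<nk$, the last sum equals

$$\sum_{\gamma\ge\lambda}w(\gamma)^z=\rho^{-nz/\delta}Z_{s(\lambda)}(z).$$

Hence $L_z(\chi_\lambda)\to\rho^{-n}u_{s(\lambda)}=M_u[\lambda]$ as $z\downarrow\delta$.

The span of these $\chi_\lambda$ contains $1$ and is dense in $C(X)$. Since $\|L_z\|=L_z(1)$ stays bounded, $L_z(f)\to\int f\,dM_u$ for every $f\in C(X)$. Finally, $(1-t)/(z-\delta)\to(\log\rho)/\delta>0$. This proves (a) with $\mu=M_u/M_u(X)$, and the Lemma gives (b).

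### Step 2. The wavelets: (c)

The space $E_\gamma$ consists of the functions in $F_{|\gamma|+1}$ that vanish off $[\gamma]$ and have integral zero. By (b), it does not matter whether we integrate against $\mu$ or $M$. Subtracting from a function in $F_{m+1}$ its mean on each cylinder of length $m$ gives

$$F_{m+1}=F_m\oplus\bigoplus_{|\gamma|=m}E_\gamma,\tag{4}$$

orthogonally for both measures. Likewise, subtracting the $\mu$-mean over $X$ gives $F_0=E_{-1}\oplus E_0$.

Applying (4) $k$ times,

$$F_{(n+1)k}\ominus F_{nk}=\bigoplus_{nk\le|\gamma|<(n+1)k}E_\gamma.\tag{5}$$

For $n=0$ this space is $\mathcal W_0$. If $\lambda$ is square, (2) shows that $S_\lambda E_\gamma=E_{\lambda\gamma}$ when $s(\lambda)=r(\gamma)$. Otherwise $S_\lambda E_\gamma=0$. By (1), the space (5) therefore equals $\mathcal W_n$ for every $n$. The space $\bigcup_mF_m$ of locally constant functions is dense in $L^2$, so (c) follows.

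### Step 3. The Laplacian: (d)

Write $\partial f(\xi,\xi')=f(\xi)-f(\xi')$ and $c_\eta=w(\eta)^{z-2}/(\mu\times\mu)(B_\eta)$. The $\eta$-block of $[D,\pi_\tau(f)]$ is

$$\frac{\partial f(\tau_\eta^+,\tau_\eta^-)}{w(\eta)}\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

For locally constant $f$, only finitely many blocks are nonzero. Hence

$$Q_z(f,g)=\sum_\eta c_\eta\int_{B_\eta}\overline{\partial f}\,\partial g\;d(\mu\times\mu).$$

Let $\Pi_\eta f=\chi_\eta\cdot\big(f-\mu[\eta]^{-1}\int_{[\eta]}f\,d\mu\big)$. Expanding the product gives the usual covariance identity

$$\int_{[\eta]^2}\overline{\partial f}\,\partial g\;d(\mu\times\mu)=2\mu[\eta]\,\langle\Pi_\eta f,g\rangle .$$

By the definition of $B_\eta$, it follows that

$$Q_z(f,g)=2\sum_\eta c_\eta\Big\langle\mu[\eta]\,\Pi_\eta f-\sum_{\eta'\text{ child of }\eta}\mu[\eta']\,\Pi_{\eta'}f,\ g\Big\rangle.\tag{6}$$

If $f\in F_0$, then every $\Pi_\eta f$ vanishes, so $Q_z(f,g)=0$.

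Now let $f\in E_\gamma$. If $\eta\le\gamma$, then $\Pi_\eta f=f$. For any other $\eta$, the function $f$ is constant on $[\eta]$, so $\Pi_\eta f=0$. Let $\gamma_0<\dots<\gamma_m=\gamma$ be the initial paths of $\gamma$. Then (6) reads

$$Q_z(f,g)=\kappa_\gamma\langle f,g\rangle,\qquad 
\kappa_\gamma=2c_\gamma\,\mu[\gamma]+2\sum_{j<m}c_{\gamma_j}\big(\mu[\gamma_j]-\mu[\gamma_{j+1}]\big)>0 .$$

By (4), the domain of $Q_z$ is the algebraic orthogonal sum of $F_0$ and the $E_\gamma$. So $Q_z$ is a restriction of the closed form of the diagonal operator $0\oplus\bigoplus_\gamma\kappa_\gamma I_{E_\gamma}$. Its domain is a core for that form, because truncations converge in the form norm. Thus $Q_z$ is closable, and $\Delta_z$ equals $0$ on $E_{-1}\oplus E_0$ and $-\kappa_\gamma$ on $E_\gamma$. This proves the theorem. ∎

**Conventions.** The $E_\gamma$ are called eigenspaces in [1] and [5], but different $E_\gamma$ may share an eigenvalue.

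We have indexed the triple by $T$, as in [1]. When there are several vertices, the convention of [4, 5] adds a root $\varnothing$, with $[\varnothing]=X$, weight $1$, and the vertices as children. This adds one block to each trace, so it does not change $\mu$. Step 3 then applies with $E_\varnothing=E_0$ and with $E_{-1}$ in place of $F_0$. The theorem therefore holds in that convention too.

## 4. Hausdorff measure and the role of irreducibility

This section is not needed for the theorem. We first show that the same Lemma gives the results of [1, §3.2] on the Hausdorff measure $\mathcal H^\delta$.

**Proposition.** *On each $[v]$, the measure $\mathcal H^\delta$ is a finite positive multiple of $M$. In particular, $X$ has Hausdorff dimension $\delta$. If $A$ is irreducible, then $\mathcal H^\delta/\mathcal H^\delta(X)=M$.*

*Proof.* Put $a_v=x_v^{\delta-1}$, so that $w(\gamma)^\delta=a_{s(\gamma)}M[\gamma]$.

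A subset of $[v]$ with at least two points lies in a cylinder of the same diameter, namely that of the longest initial path common to all its points. Single points are $M$-null. So every countable cover of $[v]$ by subsets $U_i$ satisfies $\sum_i(\operatorname{diam}U_i)^\delta\ge x_v\min a$. In the other direction, cover $[v]$ by its cylinders of length $m$ and let $m\to\infty$. Together these give

$$x_v\min a\ \le\ u_v:=\mathcal H^\delta[v]\ \le\ x_v\max a.$$

By (2), prefixing a path $\lambda$ of length $nk$ is a similarity from $[s(\lambda)]$ onto $[\lambda]$ with ratio $\rho^{-n/\delta}$. Hence $\mathcal H^\delta[\lambda]=\rho^{-n}u_{s(\lambda)}$. Summing over the paths of length $k$ with a given range yields $Au=\rho u$. By the Lemma, $\mathcal H^\delta$ and $M_u$ agree on square cylinders, and hence on all Borel sets. The Lemma also gives the last assertion. ∎

**Example.** Take the vertex set $\mathbb Z/3$ and

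$$A_1=\begin{pmatrix}0&4&0\\0&0&2\\8&0&0\end{pmatrix},\qquad A_2=\begin{pmatrix}0&0&2\\4&0&0\\0&8&0\end{pmatrix}.$$

Then $A_1A_2=A_2A_1=16I$. Any two commuting nonnegative integer matrices without zero rows are the adjacency matrices of a $2$-graph [7, §6]. This $2$-graph is strongly connected and satisfies $(*)$. It has $\rho_1=\rho_2=4$ and $x=(\frac14,\frac14,\frac12)$, so $a_1=a_0$ and $a_2=2^{\delta-1}a_0$.

A path with range $v$ has source $v$ if its length is even, and source $v+1$ if its length is odd. In Step 1 we have $G=I$, so $\mu[v]$ is proportional to

$$b_v(\delta)=x_v(a_v+a_{v+1}).$$

In the lower bound of the Proposition, only $a_v$ and $a_{v+1}$ occur. Covering by cylinders whose length has the better parity attains that bound, so

$$\mathcal H^\delta[v]=x_v\min(a_v,a_{v+1}).$$

Consequently,

$$\frac{M[1]}{M[0]}=1,\qquad \frac{\mu[1]}{\mu[0]}=\frac{1+2^{\delta-1}}2,\qquad \frac{\mathcal H^\delta[1]}{\mathcal H^\delta[0]}=2^{\delta-1}.$$

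So $M$, $\mu$ and normalized Hausdorff measure are pairwise distinct, and the last two depend on $\delta$. In particular, [1, Theorem 3.14] needs an additional hypothesis, such as irreducibility of $A$. By the theorem, the spaces $E_\gamma$ still refine the wavelet decomposition in this example.

## References

[1] C. Farsi, E. Gillaspy, A. Julien, S. Kang, J. Packer, *Wavelets and spectral triples for higher-rank graphs*, arXiv:1701.05321 (2017).

[2] C. Farsi, E. Gillaspy, A. Julien, S. Kang, J. Packer, *Spectral triples and wavelets for higher-rank graphs*, J. Math. Anal. Appl. 482 (2020); arXiv:1803.09304.

[3] C. Farsi, E. Gillaspy, S. Kang, J. Packer, *Separable representations, KMS states, and wavelets for higher-rank graphs*, J. Math. Anal. Appl. 434 (2016).

[4] J. Pearson, J. Bellissard, *Noncommutative Riemannian geometry and diffusion on ultrametric Cantor sets*, J. Noncommut. Geom. 3 (2009); arXiv:0802.1336.

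[5] A. Julien, J. Savinien, *Transverse Laplacians for substitution tilings*, Comm. Math. Phys. 301 (2011); arXiv:0908.1095.

[6] A. an Huef, M. Laca, I. Raeburn, A. Sims, *KMS states on the C\*-algebra of a higher-rank graph and periodicity in the path space*, J. Funct. Anal. 268 (2015).

[7] A. Kumjian, D. Pask, *Higher rank graph C\*-algebras*, New York J. Math. 6 (2000).

[8] J. Heo, S. Kang, Y. Lim, *Dirichlet forms and ultrametric Cantor sets associated to higher-rank graphs*, arXiv:1808.09227.

[9] J. Kellendonk, J. Savinien, *Spectral triples from stationary Bratteli diagrams*, arXiv:1210.7360.

[10] A. Yu. Khrennikov, S. V. Kozyrev, *Pseudodifferential operators on ultrametric spaces and ultrametric wavelets*, arXiv:math-ph/0412062.

[11] J. Kigami, *Dirichlet forms and associated heat kernels on the Cantor set induced by random walks on trees*, Adv. Math. 225 (2010).

[12] A. Bendikov, A. Grigor'yan, C. Pittet, W. Woess, *Isotropic Markov semigroups on ultra-metric spaces*, Russian Math. Surveys 69 (2014).
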